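\documentclass[aps,prc,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{Bounds on the EMC effect and a test of jet energy loss\\
free of selection bias in deuteron-nucleus collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of the suppression of high-$p_T$ pions in central $dAu$
collisions can come from the initial state, without choosing a
parameterization of the nuclear parton distribution functions (PDFs) or a
model of the centrality bias. We allow the EMC effect any dependence on $x$,
flavor and scale, and let it grow at most linearly with the local density.
We prove that no geometric selection amplifies the minimum-bias modification
by more than a factor $1.21$, and that this bound is sharp. The suppression
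seen by PHENIX would then require a minimum-bias $R_{dAu}$ below $0.48$. We
next construct a ratio $Z$ of mean event activities in $dAu$ and $pAu$
collisions. If the projectile nucleons interact independently, every
correlation between the hard scattering of a nucleon and its own soft
production cancels from $Z$ exactly. Only weights linear in the activity have
this property. The EMC effect and the selection bias together give
$0.973\le Z\le 1$ for a minimum-bias $R_{dAu}$ between $0.8$ and $1$. A weak
energy loss that grows at least linearly with the number of collisions lowers
$Z$, and we estimate $Z\approx0.91$--$0.95$ if it accounts for the PHENIX
result. The ratio can be extracted from data already recorded at RHIC.
\end{abstract}

\maketitle

\section{Introduction}

The interpretation of jet quenching at the Relativistic Heavy Ion Collider
(RHIC) rests on deuteron-gold ($dAu$) collisions, in which no dense medium
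was expected~\cite{PHENIX03,STAR03}. Central $dAu$ events nevertheless show a
deficit of neutral pions at high transverse
momentum~\cite{PHENIX07,PHENIX22}. In the latest PHENIX measurement, at
$7.5<p_T<18$~GeV/c, the ratio of $\pi^0$ to direct photon yields in the
$0$--$5\%$ class, divided by its minimum-bias value, is~\cite{PHENIX25}
\begin{equation}
D_{\rm cen}=0.806\pm0.042 .
\label{data}
\end{equation}
The $60$--$88\%$ class gives $D_{\rm per}=1.017\pm0.056$.

Three explanations have been considered. Cole, Barnaf\"oldi, L\'evai, Papp
and Fai~\cite{Cole07} calculated the nuclear modification factor $R_{dAu}$ at
leading order with three sets of nuclear PDFs. They found that the EMC effect
does not produce the deficit, and that a small jet energy loss~\cite{GLV}
improves the agreement. Spatially dependent PDFs, tied to the local density
or to the nuclear thickness, have also been studied, again for particular
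parameterizations~\cite{KleinVogt,EPS09s,Honkanen}. The third explanation is
a selection bias. A nucleon that contains a large-$x$ parton may produce
fewer soft particles, because of color
fluctuations~\cite{Alvioli16,Alvioli18} or energy conservation~\cite{Kordell}.
Pions probe larger $x$ than photons of the same $p_T$, so this bias survives
in Eq.~(\ref{data}). Perepelitsa showed that it could account for the whole
effect~\cite{Perepelitsa}, and a recent JETSCAPE study finds a possible $15\%$
suppression without energy loss~\cite{Dolan}. The no-quenching baseline of
Eq.~(\ref{data}) is therefore about as uncertain as the signal is large.
Other searches avoid the problem by giving up the centrality
selection~\cite{Huss,Jonas} or by measuring jet-hadron
correlations~\cite{ALICE,ATLAS}.

The work closest to ours is that of McGlinchey, Nagle and
Perepelitsa~\cite{MNP}. They observed that the other projectile nucleons
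dilute the bias, and they proposed comparing $pAu$, $dAu$ and $^3HeAu$
collisions, including the mean event activity. Their predictions come from a
one-parameter model of a shrinking nucleon, and the ordering they predicted
is not seen~\cite{PHENIX22}. This leaves other models of the bias untested.
We use their idea of comparing projectiles to obtain a baseline that needs no
such model.

We begin with a sharp bound on the centrality dependence of the EMC effect.
We then allow an arbitrary selection bias, cancel it, and bound what remains.
This gives our main result, Eq.~(\ref{main}). After that we show how jet
energy loss changes the result, and we close with estimates for RHIC and the
Large Hadron Collider (LHC).

\section{A bound on the EMC effect in deuteron-gold collisions}
\label{sec:emc}

We describe gold by the Woods-Saxon density
\begin{equation}
\rho(r)=\rho_0 f(r),\qquad f(r)=\frac{1}{1+e^{(r-c)/a}},
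\end{equation}
with $c=6.38$~fm and $a=0.535$~fm~\cite{Glauber}. The thickness at transverse
position ${\bf b}$ is $T(b)=\int\rho\,\dd z$.

Let a nucleon at density $\rho$ have the PDFs
\begin{equation}
F_{i}(x,\mu_F;\rho)=F_{i/N}(x,\mu_F)-\Delta_i(x,\mu_F)\,\varphi(\rho),
\label{pdf}
\end{equation}
where the functions $\Delta_i$ are arbitrary and may change sign. Effective
field theory leads to such a factorization of the $x$ dependence from the
nuclear dependence~\cite{ChenDetmold}. A factorized cross section is linear
in the gold PDFs at every order in $\alpha_s$. The yield from this nucleon,
relative to a free one, is therefore $1-\delta(\rho)$ with
$\delta\propto\varphi$, in any $p_T$ bin and for any fragmentation functions.
We need only the following property, for a positive integer $k$.

\medskip\noindent
(L$_k$) \emph{The function $\delta$ has one sign, $|\delta|$ is
non-decreasing in $\rho$, and $|\delta|/\rho^k$ is non-increasing in $\rho$.}
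\medskip

\noindent
The case $k=1$ contains the usual two-nucleon effect, $\varphi\propto\rho$,
and effects that saturate. The case $k=2$ also admits three-nucleon terms of
the same sign.

A geometric selection is a weight $w(b)\ge0$. For a centrality class it is
the probability that a binary collision at $b$ belongs to an event of that
class. We write
\begin{equation}
\av{g}_w=\frac{\int\dd^3r\,\rho\,w\,g}{\int\dd^3r\,\rho\,w},\qquad
K[w]=\frac{\av{\delta}_w}{\av{\delta}_1}.
\end{equation}
The minimum-bias modification factor is $R=1-\av{\delta}_1$. The factor for
the selected events, divided by $R$, is
\begin{equation}
C[w]=\frac{1-\av{\delta}_w}{R}=1-(K[w]-1)\Big(\frac1R-1\Big).
\label{C}
\end{equation}
Define $I_n^{(j)}=\int_0^\infty r^nf^j\,\dd r$. Under (L$_k$) every selection
obeys
\begin{equation}
K[w]\le\kappa_k\equiv
\frac{I_2^{(1)}/I_0^{(1)}}{I_2^{(k+1)}/I_0^{(k+1)}} ,
\label{kappa}
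\end{equation}
and $K[w]\ge1$ if $w$ is non-increasing.

To prove this we may take $\delta\ge0$. Here and below we use Chebyshev's
integral inequality: multiplying a weight by a non-decreasing function cannot
lower the mean of a non-decreasing function, or raise the mean of a
non-increasing one. Among the nucleons on the line at $b$, the fraction with
$r>t$ is one for $b\ge t$, and
\begin{equation}
\frac{2}{T(b)}\int_t^\infty\frac{\rho(r)\,r\,\dd r}{\sqrt{r^2-b^2}}
\end{equation}
for $b<t$. It increases with $b$, because the integral increases and $T$
decreases. Since $\delta$ is non-increasing in $r$, its average
$\bar\delta(b)$ along the line is non-increasing in $b$. This gives
$K[w]\ge1$ for non-increasing $w$. For any $w$ it gives
\begin{equation}
K[w]\le\frac{\bar\delta(0)}{\av{\delta}_1}
=\frac{\int r^2f\,\dd r\big/\!\int f\,\dd r}
{\int r^2f\delta\,\dd r\big/\!\int f\delta\,\dd r}.
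\end{equation}
The denominator is the mean of $r^2$ with the weight
$f^{k+1}\cdot(\delta/f^k)$. The last factor is non-decreasing in $r$, so this
mean is at least $I_2^{(k+1)}/I_0^{(k+1)}$, which proves Eq.~(\ref{kappa}).
Equality is approached for $\delta\propto\rho^k$ as $w$ concentrates at
$b=0$.

The constants follow from $f^{j+1}=f^j+(a/j)(f^j)'$. Up to terms of order
$e^{-c/a}<10^{-5}$, and with $n\ge1$,
\begin{gather}
I_0^{(1)}=c,\quad I_1^{(1)}=\frac{c^2}{2}+\frac{\pi^2a^2}{6},\quad
I_2^{(1)}=\frac{c^3+\pi^2a^2c}{3},\nonumber\\
I_0^{(j+1)}=I_0^{(j)}-\frac aj,\quad
I_n^{(j+1)}=I_n^{(j)}-\frac{na}{j}I_{n-1}^{(j)} .
\end{gather}
For $j=1,2,3$ we obtain $I_0^{(j)}=6.380$, $5.845$, $5.578$~fm and
$I_2^{(j)}=92.57$, $70.29$, $60.98$~fm$^3$. Rounding up gives
$\kappa_1=1.207$ and $\kappa_2=1.328$.

Shadowing and cold-matter energy loss depend on $T$ instead of $\rho$. If
$\delta(T)$ satisfies (L$_1$) with $T$ in place of $\rho$, then
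$|\delta(T)|\ge|\delta(T(0))|\,T/T(0)$, and so $K[w]\le T(0)/\av{T}_1$. Let
$r_A^2=\frac35c^2+\frac75\pi^2a^2=28.38$~fm$^2$ be the mean square radius,
and put $U=\max(0,1-b^2/2r_A^2)$. Then $\int TU\,\dd^2b\ge2A/3$ and
$\int U^2\dd^2b=2\pi r_A^2/3$. The Cauchy-Schwarz inequality gives
$\av{T}_1\ge2A/(3\pi r_A^2)$. With $T(0)=2\rho_0c$ and
$A=4\pi\rho_0I_2^{(1)}$ we find
\begin{equation}
K[w]\le\kappa_T\equiv\frac{3c\,r_A^2}{4I_2^{(1)}}=1.467 .
\label{kappaT}
\end{equation}

\begin{table}
\caption{Upper limits on the amplification $K$, and the resulting lower
limits on the central to minimum-bias ratio for two values of $R$. The first
three rows hold for any geometric selection. The last two hold for the ratio
$Z$ of Sec.~\ref{sec:bias}, with the selection bias included.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
Ratio & Effect & $K\le$ & $R=0.9$ & $R=0.8$\\ \hline
$C$ & density, $k=1$ & 1.207 & 0.977 & 0.948\\
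$C$ & density, $k=2$ & 1.328 & 0.963 & 0.918\\
$C$ & thickness      & 1.467 & 0.948 & 0.883\\
$Z$ & density, $k=1$ & 1.106 & 0.988 & 0.973\\
$Z$ & density, $k=2$ & 1.173 & 0.980 & 0.956
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} can be compared directly with the data. For photons, PHENIX
finds a Glauber-normalized central to minimum-bias ratio of
$0.96\pm0.05\pm0.01$~\cite{PHENIX25}. Multiplying by Eq.~(\ref{data}) gives
$C=0.774\pm0.058$ for pions. We have added the errors in quadrature, which is
conservative because the photon yield cancels in the product. By
Eq.~(\ref{C}), the central value requires $R\le(\kappa-1)/(\kappa-0.774)$.
This limit is $0.48$ for $k=1$, $0.59$ for $k=2$, and $0.67$ for a thickness
effect, whereas the measured $R$ is consistent with unity~\cite{PHENIX22}.
Even at $R=0.8$, an EMC effect with $k=1$ supplies less than a quarter of the
deficit and misses the measured $C$ by three standard deviations. The
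conclusion of Ref.~\cite{Cole07} on the EMC effect thus extends to all PDFs
of this class and to all orders in $\alpha_s$.

\section{The EMC effect in the presence of selection bias}
\label{sec:bias}

Experiments select events by an activity $Q$, such as the charge in a
gold-going counter. If $Q$ is correlated with the hard process at fixed
geometry, Eq.~(\ref{kappa}) no longer limits the yield in a class. We now
admit every such correlation within a projectile nucleon. For a projectile
with $B$ nucleons, our no-quenching hypothesis is the following.

\medskip\noindent
(I) \emph{At given transverse positions, the projectile nucleons interact
with the gold nucleus independently, each as a free proton would. Their
numbers $H_j$ of trigger particles add, and so do their activities $Q_j$.}
\medskip

\noindent
For $\pi^0$ production, treating neutrons as protons is the usual
charge-symmetry approximation. The joint distribution of $H_j$ and $Q_j$ is
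unrestricted. It may include color fluctuations with any dependence on $x$
and flavor, the energy removed by the hard parton, and radiation into the
counter. A medium produced by one nucleon and crossed by the parton of
another violates (I).

For one nucleon at $b$ and a trigger $X$, let $h_X(b)$, $m(b)$ and $e_X(b)$
be the expectations of $H$, $Q$ and $HQ$. Here
$h_X\propto T\,(1-\bar\delta_X)$, and the unknown bias is contained in $e_X$.
We call the other $B-1$ nucleons its partners. If $P({\bf s})$ is the
isotropic distribution of transverse pair separations in the projectile,
their mean activity is
\begin{equation}
M(b)=(B-1)\int\dd^2s\,P({\bf s})\,m({\bf b}+{\bf s}).
\label{M}
\end{equation}
We take $M$ to be non-increasing. This holds whenever $P$ and $m$ are
non-increasing, as for the Hulth\'en wave function. Indeed, such functions
are superpositions of centered discs, and the overlap of two discs does not
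grow with their separation.

The integral over the impact parameter makes the position of each nucleon
uniform. Separating the terms $i=j$ and $i\ne j$ in $\sum_{i,j}H_iQ_j$, we
obtain
\begin{align}
\int\dd\sigma\,H&=B\int\dd^2b\;h_X,\nonumber\\
\int\dd\sigma\,HQ&=B\int\dd^2b\,(e_X+h_XM).
\end{align}
The ratio of these is the mean activity per trigger particle,
$\overline Q_X^{\,B}$. The term $e_X$ is the same for all projectiles, and
$M=0$ for a proton. Therefore
\begin{equation}
\overline Q_X^{\,B}-\overline Q_X^{\,p}
=\frac{\int\dd^2b\,h_XM}{\int\dd^2b\,h_X}=\av{M}_1\,C_X[M].
\label{sum}
\end{equation}
The bias has cancelled. The partner acts as a centrality counter that the
hard scattering does not disturb.

To remove $\av{M}_1$ we apply Eq.~(\ref{sum}) with $H=Q$. The mean activity
per trigger is then $\overline Q_0=\av{Q^2}/\av{Q}$, with moments taken over
all inelastic events. In the PHENIX centrality model the mean activity is
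proportional to the number of collisions~\cite{PHENIX14}, so $m\propto T$ and
$C_0=1$. We adopt this proportionality and relax it below. Then
\begin{equation}
Z\equiv\frac{\overline Q_\pi^{\,B}-\overline Q_\pi^{\,p}}
{\overline Q_0^{\,B}-\overline Q_0^{\,p}}=C_\pi[M].
\label{Z}
\end{equation}
Thus $Z$ is a purely geometric central to minimum-bias ratio. Its measurement
needs no $pp$ reference, no photons and no value of $\av{N_{\rm coll}}$.

The limits of Sec.~\ref{sec:emc} apply to $Z$ at once, but the form of $M$
allows a stronger one. Under (I) and (L$_k$), with $m\propto T$, and for a
projectile of any size,
\begin{equation}
\boxed{\;1-(\kappa'_k-1)\Big(\frac1R-1\Big)\le Z\le1\;}
\label{main}
\end{equation}
for $R\le1$. Both inequalities are reversed for $R\ge1$. The constants are
\begin{equation}
\kappa'_k=\frac23+\frac{I_2^{(1)}}{3I_2^{(k+1)}},\qquad
\kappa'_1=1.106,\quad\kappa'_2=1.173 .
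\label{kappap}
\end{equation}

By Eqs.~(\ref{C}) and (\ref{Z}), and since $K[M]\ge1$, it remains to prove
$K[M]\le\kappa'_k$. We do this in three steps.

First, let $\widetilde M(r)$ be the average of $M(r\sin\theta)$ over the
sphere of radius $r$. It is non-increasing. The quantity $K[M]\av{M}_1$ is
the mean of $\widetilde M$ with the weight
$r^2f^{k+1}\cdot(|\delta|/f^k)$. By Chebyshev's inequality it is largest for
$\delta\propto f^k$, so
\begin{equation}
K[M]\le\av{f^k}_M/\av{f^k}_1 .
\label{step1}
\end{equation}

Second, we dilate the nucleus, $f(r)\to f(r/\lambda)$, at fixed $\rho_0$ and
$P$. The overlap $O(s)=\int\dd^2b\,T({\bf b})T({\bf b}+{\bf s})$ is
non-increasing in $s$. The integral $J=\int\dd^2s\,P\,O$ becomes
\begin{equation}
J(\lambda)=\lambda^4\int\dd^2s\,P({\bf s})\,O(s/\lambda),
\end{equation}
so $J'(1)/J(1)\ge4$. On the other hand, $J$ is a symmetric quadratic form in
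the density, and $\partial_\lambda f(r/\lambda)=rf(1-f)/a$ at $\lambda=1$.
Hence $J'(1)/J(1)=2\av{r(1-f)}_M/a$. The mass number scales as $\lambda^3$
and is linear in the density. These two facts give
\begin{equation}
\av{r(1-f)}_M\ge2a,\qquad\av{r(1-f)}_1=3a .
\label{step2}
\end{equation}

Third, we write $1-f^k=r(1-f)\,v$, where $v=(1+f+\dots+f^{k-1})/r$ is
decreasing. The ratio $\av{1-f^k}_M/\av{r(1-f)}_M$ is the mean of $v$ with
the weight $r^3f(1-f)\widetilde M$. Since $\widetilde M$ is non-increasing,
this mean is at least its value for $M=1$. With Eq.~(\ref{step2}) we get
\begin{equation}
\av{1-f^k}_M\ge\tfrac23\av{1-f^k}_1 .
\label{step3}
\end{equation}
Inserting this in Eq.~(\ref{step1}), with
$\av{f^k}_1=I_2^{(k+1)}/I_2^{(1)}$, gives Eq.~(\ref{kappap}) and completes
the proof.

Several assumptions can be relaxed. Suppose the gold nucleus consists of
independently placed nucleons, with a common profile $t(b)$ for soft and hard
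collisions. We then apply (I) at fixed nuclear configuration and average. The
weight of a struck gold nucleon becomes proportional to
$\widehat P(0)+(1-1/A)\,\widehat P*T$, where $\widehat P=t*P*t$ and $*$
denotes convolution. This is a weight of the form (\ref{M}) plus a constant.
The constant moves $K$ toward one, so Eq.~(\ref{main}) still holds.

If $m$ is not proportional to $T$, a second hard trigger $Y$ can replace the
soft reference in Eq.~(\ref{Z}). Then $Z=C_\pi[M]/C_Y[M]$, and
Eq.~(\ref{kappa}) bounds both factors. In this form a lower limit also
survives when activities do not add. Let $M_X(b)$ be the mean extra activity
due to the partners in events with trigger $X$. Equation~(\ref{sum}) holds
with $M_X$ in place of $M$, so $M_\pi\ge M_Y$ implies
$Z\ge C_\pi[M_Y]/C_Y[M_Y]$. The condition is met in wounded-nucleon counting
if the pion-triggered nucleon wounds a subset of the nucleons that the
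$Y$-triggered one would wound, since more are left for the partners. It is
also met for a counter with a concave response if $Q_1$ is stochastically
smaller for the pion trigger.

One might hope to cancel the bias with a more selective weight than the mean,
such as a percentile class. This is impossible. Let $Q_j$ take every
non-negative integer value with positive probability, as in
Ref.~\cite{PHENIX14}. Take weights $g_d(Q)$ and $g_p(Q)$ with bounded
increments $u_{d,p}(y)=g_{d,p}(y+1)-g_{d,p}(y)$. We claim that
\begin{equation}
\tfrac12\int\dd\sigma_{dAu}\,H\,g_d(Q)-\int\dd\sigma_{pAu}\,H\,g_p(Q)
\label{lin}
\end{equation}
is independent of the correlation between $H_j$ and $Q_j$ only if $u_d$ and
$u_p$ equal the same constant.

To see this, note that a trigger particle from a nucleon at $b$ with $Q_1=y$
contributes $E[g_d(y+Q_2)|b]-g_p(y)$ to Eq.~(\ref{lin}). At fixed $h(b)$ the
trigger rate can be distributed over $y$ at will, so this contribution cannot
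depend on $y$. Hence
\begin{equation}
E[u_d(y+Q_2)|b]=u_p(y).
\end{equation}
As $b\to\infty$ the partner misses the nucleus, which gives $u_d=u_p\equiv u$.
At finite $b$ we iterate and find $u(y)=E[u(y+S_n)]$, where $S_n$ is a sum of
$n$ independent copies of $Q_2$. The rest is a standard proof of the
Choquet-Deny theorem~\cite{ChoquetDeny}. With a fixed positive probability,
each copy may be regarded as a fair coin with values $0$ and $1$. If $L$
copies are coins, the conditional laws of $S_n$ and $S_n+1$ differ in total
variation by at most the largest binomial probability, which is
$O(L^{-1/2})$. Since $L\to\infty$ with $n$ and $u$ is bounded,
$u(y+1)=u(y)$.

Among observables of the form (\ref{lin}), only the inclusive yields and the
first moment in Eq.~(\ref{sum}) are therefore free of bias. Setting $g_p=0$
shows that no non-constant weight achieves this with $dAu$ data alone.

\section{Jet energy loss}
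\label{sec:loss}

We now consider energy loss on its own. Let it multiply the pion rate by
$e^{-\ell(N)}$, where $N$ is the number of binary collisions in the event.
The function $\ell$ is non-decreasing and is the same for both projectiles.
The mean activity at fixed $N$ is proportional to $N$.

If $\ell$ is concave, the published data already provide a check. As in
class-averaged calculations, we evaluate $\ell$ at the mean $N$ of each
class. These means are $18.1$, $14.1$, $10.2$, $6.6$ and $3.2$ for the
$0$--$5$, $5$--$20$, $20$--$40$, $40$--$60$ and $60$--$88\%$
classes~\cite{PHENIX14,PHENIX22}, where the second is inferred from the value
$15.1$ for $0$--$20\%$. Weighted by the share of hard collisions in each
class, their mean is $10.8$. The function $e^{-\ell}$ is convex, so it lies
below its chord between the extreme classes. Averaging over classes gives
\begin{equation}
\alpha D_{\rm cen}+(1-\alpha)D_{\rm per}\ge1,
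\label{chord}
\end{equation}
with $\alpha=(10.8-3.2)/(18.1-3.2)=0.51$. The measured left side is
$0.909\pm0.035$. This is $2.6$ standard deviations too low for independent
errors, and $1.9$ for fully correlated ones. A loss that grows at most
linearly is thus disfavored as the only cause of Eq.~(\ref{data}), although
it is not excluded.

If $\ell$ is convex, which includes a linear law and a threshold, then
$Z<1$ to first order in $\ell$. To show this we use the Poisson form of the
Glauber model. Nucleon $1$ makes the hard collision, at a position ${\bf b}_1$
distributed as $T/A$. At given positions the collision numbers $n_1-1$ and
$n_2$ are independent Poisson variables with means $\nu_j=\sigma_{NN}T(b_j)$.
We have $N=n_1+n_2$ in $dAu$ and $N=n_1$ in $pAu$. With averages taken in
this ensemble, Eq.~(\ref{Z}) gives to first order
\begin{align}
(1-Z)\av{n_2}&=\Cov[\ell(N),N]-\Cov[\ell(n_1),n_1]\nonumber\\
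&=\Cov[\ell(N)-\ell(n_1),n_1]\nonumber\\
&\quad+\Cov[\ell(N),n_2].
\label{loss}
\end{align}

At fixed $b_1$, the probability that $n_1$ exceeds a given value is
non-increasing in $b_1$. The same holds for $n_2$ if $P$ is non-increasing,
by the convolution property used for Eq.~(\ref{M}). We may therefore write
$n_j$ as a non-decreasing function of $-b_1$ and of an independent uniform
variable $\xi_j$. Non-decreasing functions of independent variables have
non-negative covariance~\cite{EPW}. By convexity, $\ell(N)-\ell(n_1)$ is
non-decreasing in both $n_1$ and $n_2$, so both terms in the last form of
Eq.~(\ref{loss}) are non-negative. The second is at least the mean covariance
at fixed $b_1$ and $\xi_1$, which is positive unless $\ell$ is constant. This
proves $Z<1$.

For $\ell=\eta N$ the result has a closed form. The right side of
Eq.~(\ref{loss}) equals
$\eta\,(\av{\nu_2}+\Var\,\nu_2+2\Cov[\nu_1,\nu_2])$. Exchanging the two
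nucleons shows that $\av{\nu_2^2}=\av{\nu_1\nu_2}$. Hence
\begin{equation}
1-Z=\eta\left[1+\av{\nu_1}-\av{\nu_2}
+\frac{3\Cov[\nu_1,\nu_2]}{\av{\nu_2}}\right].
\label{linear}
\end{equation}

\section{Predictions for RHIC and the LHC}

We first estimate the size of the signal. The numbers in this and the next
paragraph are approximations and are not bounds. We neglect the size of the
deuteron and take a parabolic thickness profile with central value
$\nu_0=\sigma_{NN}T(0)\approx9.1$. Then $\av{\nu_j}=2\nu_0/3$ and
$\Var\,\nu_j=\nu_0^2/18$, and the bracket in Eq.~(\ref{linear}) is
$1+\nu_0/4\approx3.3$. Matching the central class to minimum bias gives
$\eta\approx0.194/7.3=0.027$. Matching it to the peripheral class gives
$\eta\approx0.211/14.9=0.014$. If energy loss causes the PHENIX suppression,
we therefore expect
\begin{equation}
Z\approx0.91\text{--}0.95 .
\end{equation}
If the cause is the EMC effect with $k=1$, together with any bias allowed by
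(I), then $Z\ge0.988$ for $R=0.9$ and $Z\ge0.973$ for $R=0.8$.

For effects that depend on the thickness we have proved only the weaker limit
(\ref{kappaT}). In the approximation just used, a linear thickness effect has
$K[M]=9/8$, or $Z\approx0.986$ at $R=0.9$. With the counter fluctuations
listed in Ref.~\cite{MNP}, the standard deviation of $Q$ is about $8$ in
$dAu$ and $5$ in $pAu$, in units of the mean charge per collision. The
denominator of $Z$ is $5$ to $6$ in the same units. The statistical error is
thus roughly $2/\sqrt{n}$ for $n$ pions in each system, and $4\times10^4$
pions would give $1\%$. A measurement must also equalize the counter gains
between runs and correct for trigger losses and pileup. The recorded $^3HeAu$
data offer a second test, with the same constants $\kappa'_k$.

The constants do not depend on the collision energy. For lead, with
$c=6.62$~fm and $a=0.546$~fm, Eq.~(\ref{kappa}) gives $\kappa_1=1.203$. At the
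LHC the EMC region lies at much higher $p_T$~\cite{Cole07}. Even where it
lowers the minimum-bias $R_{pPb}$ by $20\%$, an effect with $k=1$ can lower a
centrality class relative to minimum bias by no more than $5.1\%$.

\section{Conclusion}

The failure of the EMC effect to explain the central $dAu$ suppression
follows from the shape of the gold nucleus and does not depend on the $x$,
flavor or scale dependence of the nuclear PDFs. An effect that grows at most
linearly with the density is amplified by at most $1.21$ in any geometric
selection. An arbitrary correlation between the hard and soft production of a
nucleon cancels in the ratio $Z$, for which the amplification is at most
$1.11$. For $R\ge0.8$ the two effects together lower $Z$ by less than $3\%$,
whereas models of the bias lower the pion to photon ratio by $15$--$20\%$.

These bounds rest on the stated hypotheses. They do not cover a modification
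confined to the core of the nucleus. If effects of opposite sign cancel in
$R$, each must be bounded separately. Hypothesis (I) also leaves out a change
in the soft production of a partner that strikes the same gold nucleon as the
hard parton. This concerns at most one of its five or six collisions, and
only when the two projectile nucleons overlap.

We have not determined $Z$ itself, because yields averaged over centrality
classes do not fix the mean activities. The necessary $pAu$, $dAu$ and
$^3HeAu$ events have been recorded. A value below the limits given here would
exclude every model of this class at once, and a value near unity would limit
the energy loss without a model of the bias.

\begin{thebibliography}{99}
\bibitem{PHENIX03} S.~S.~Adler {\it et al.} (PHENIX),
Phys. Rev. Lett. {\bf 91}, 072303 (2003).
\bibitem{STAR03} J.~Adams {\it et al.} (STAR),
Phys. Rev. Lett. {\bf 91}, 072304 (2003).
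\bibitem{PHENIX07} S.~S.~Adler {\it et al.} (PHENIX),
Phys. Rev. Lett. {\bf 98}, 172302 (2007).
\bibitem{PHENIX22} U.~A.~Acharya {\it et al.} (PHENIX),
Phys. Rev. C {\bf 105}, 064902 (2022).
\bibitem{PHENIX25} N.~J.~Abdulameer {\it et al.} (PHENIX),
Phys. Rev. Lett. {\bf 134}, 022302 (2025).
\bibitem{Cole07} B.~A.~Cole, G.~G.~Barnaf\"oldi, P.~L\'evai, G.~Papp, and
G.~Fai, arXiv:hep-ph/0702101.
\bibitem{GLV} M.~Gyulassy, P.~L\'evai, and I.~Vitev,
Phys. Rev. Lett. {\bf 85}, 5535 (2000).
\bibitem{KleinVogt} S.~R.~Klein and R.~Vogt,
Phys. Rev. Lett. {\bf 91}, 142301 (2003).
\bibitem{EPS09s} I.~Helenius, K.~J.~Eskola, H.~Honkanen, and C.~A.~Salgado,
JHEP {\bf 07}, 073 (2012).
\bibitem{Honkanen} H.~Honkanen, M.~Strikman, and V.~Guzey, arXiv:1310.5879.
\bibitem{Alvioli16} M.~Alvioli, B.~A.~Cole, L.~Frankfurt, D.~V.~Perepelitsa,
and M.~Strikman, Phys. Rev. C {\bf 93}, 011902 (2016).
\bibitem{Alvioli18} M.~Alvioli, L.~Frankfurt, D.~V.~Perepelitsa, and
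M.~Strikman, Phys. Rev. D {\bf 98}, 071502 (2018).
\bibitem{Kordell} M.~Kordell and A.~Majumder,
Phys. Rev. C {\bf 97}, 054904 (2018).
\bibitem{Perepelitsa} D.~V.~Perepelitsa,
Phys. Rev. C {\bf 110}, L011901 (2024), arXiv:2404.17660.
\bibitem{Dolan} R.~Dolan (JETSCAPE), arXiv:2612.45631.
\bibitem{Huss} A.~Huss {\it et al.},
Phys. Rev. Lett. {\bf 126}, 192301 (2021).
\bibitem{Jonas} F.~Jonas, C.~Loizides, A.~Mazeliauskas, P.~Paakkinen, and
N.~Strangmann, arXiv:2602.15928.
\bibitem{ALICE} S.~Acharya {\it et al.} (ALICE),
Phys. Lett. B {\bf 783}, 95 (2018).
\bibitem{ATLAS} G.~Aad {\it et al.} (ATLAS),
Phys. Rev. Lett. {\bf 131}, 072301 (2023).
\bibitem{MNP} D.~McGlinchey, J.~L.~Nagle, and D.~V.~Perepelitsa,
Phys. Rev. C {\bf 94}, 024915 (2016).
\bibitem{Glauber} M.~L.~Miller, K.~Reygers, S.~J.~Sanders, and P.~Steinberg,
Annu. Rev. Nucl. Part. Sci. {\bf 57}, 205 (2007).
\bibitem{ChenDetmold} J.-W.~Chen and W.~Detmold,
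Phys. Lett. B {\bf 625}, 165 (2005).
\bibitem{PHENIX14} A.~Adare {\it et al.} (PHENIX),
Phys. Rev. C {\bf 90}, 034902 (2014).
\bibitem{ChoquetDeny} G.~Choquet and J.~Deny,
C. R. Acad. Sci. Paris {\bf 250}, 799 (1960).
\bibitem{EPW} J.~D.~Esary, F.~Proschan, and D.~W.~Walkup,
Ann. Math. Statist. {\bf 38}, 1466 (1967).
\end{thebibliography}

\end{document}
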